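\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Cubulated hyperbolic groups are Anosov]{A short proof that cubulated hyperbolic groups admit Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douba, Fl\'echelles, Weisman and Zhu proved that a generic reflection representation of a right-angled Coxeter group is projective Anosov on every hyperbolic quasiconvex subgroup. We give a short and elementary proof, under a weaker hypothesis on the Cartan matrix. It rests on a nested family of polyhedral cones and on Doeblin's argument for Markov chains.
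\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anosov representations \cite{Labourie,GW} extend the theory of convex cocompact groups from rank one to Lie groups of any rank. A group with such a representation must be Gromov-hyperbolic \cite{KLP,BPS}, and one would like to know which hyperbolic groups occur. Hyperbolic Coxeter groups do, by work of Danciger--Gu\'eritaud--Kassel \cite{DGK} and Lee--Marquis \cite{LM}. Douba, Fl\'echelles, Weisman and Zhu found a much larger supply among the \emph{cubulated} groups, those with a proper cocompact action on a $\mathrm{CAT}(0)$ cube complex.

\begin{thm}[\cite{DFWZ}]\label{thm:cubulated}
If a hyperbolic group is cubulated, then it has a projective Anosov representation into $\SL(d,\R)$ for some $d$.
\end{thm}

They deduce this from a theorem about reflection groups, whose proof occupies most of their paper. Our purpose is to give a short proof of that theorem.

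\subsection{Anosov representations}

Write $\sigma_1(g)\ge\sigma_2(g)\ge\cdots$ for the singular values of a matrix $g$. As in \cite{DFWZ}, we take as our definition the following characterization from \cite{KLP,BPS}.

\begin{definition}
A representation $\rho\colon\Gamma\to\GL(d,\R)$ of a finitely generated group with word length $|\cdot|$ is \emph{$1$-Anosov}, or \emph{projective Anosov}, if there are $c_1,c_2>0$ such that
\[
\log\frac{\sigma_1(\rho(\gamma))}{\sigma_2(\rho(\gamma))}\ge c_1|\gamma|-c_2\qquad\text{for all }\gamma\in\Gamma.
\]
\end{definition}

\subsection{Reflection groups}

Let $(C,S)$ be a right-angled Coxeter system with $d=|S|\ge2$ generators. A subgroup $\Gamma<C$ is \emph{quasiconvex} if, for some $\kappa$, all geodesics of the Cayley graph of $(C,S)$ between points of $\Gamma$ stay within distance $\kappa$ of $\Gamma$.

A \emph{Cartan matrix} for $(C,S)$ is a real matrix $A=(A_{st})_{s,t\in S}$ such that $A_{ss}=2$, $A_{st}=0$ if $s\neq t$ commute, and $A_{st}<0$ and $A_{st}A_{ts}\ge4$ if $s,t$ do not commute. Let $\alpha_s$ be the coordinate functionals on $V=\R^S$ and let $v_t$ be the columns of $A$, so that $\alpha_s(v_t)=A_{st}$. The \emph{simplicial representation} with Cartan matrix $A$ is given by
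\[
\rho(s)y=y-\alpha_s(y)v_s\qquad(s\in S,\ y\in V).
\]
These representations go back to Tits and Vinberg \cite{Vinberg}. We prove the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a hyperbolic quasiconvex subgroup of $C$. Let $\rho$ be a simplicial representation of $C$ such that $A_{st}A_{ts}>4$ for all non-commuting $s,t\in S$. Then $\rho|_\Gamma$ is $1$-Anosov.
\end{thm}

The main theorem of \cite[Thm.~1.5]{DFWZ} reaches the same conclusion when $A$ is \emph{fully nondegenerate}, meaning that no principal minor vanishes. The principal minor on $\{s,t\}$ is $4-A_{st}A_{ts}$, so that theorem is a special case of Theorem~\ref{thm:main}. When $C$ itself is hyperbolic, Theorem~\ref{thm:main} is due to Danciger--Gu\'eritaud--Kassel--Lee--Marquis \cite[Cor.~1.18]{DGKLM}, who use convex cocompactness in projective space.

\subsection{Proof idea}

The proof in \cite{DFWZ} is an induction on standard subgroups. It uses the boundary of the Vinberg domain, the Hilbert metric, and the higher-rank Morse lemma and local-to-global principle of Kapovich--Leeb--Porti. We need none of these. Our proof of Theorem~\ref{thm:main} quotes only two textbook facts: quasiconvex subgroups are undistorted, and quasi-geodesics in hyperbolic spaces are stable.

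Apply the letters of a reduced word to a vector one at a time. Each letter $s$ adds a multiple of $v_s$. For vectors in a suitable cone these increments are nonnegative, and those belonging to a given generator grow geometrically (Section~\ref{sec:cones}). Hyperbolicity provides regularly spaced letters whose walls cross few other walls of the word (Section~\ref{sec:words}). Summing a geometric series shows that the increment at such a letter controls the size of the whole vector (Section~\ref{sec:norms}). At each such letter we can therefore subtract a rank-one operator that removes a fixed fraction of the vector's ``mass'', without leaving the cone. What remains is exponentially small compared with the full product, and it agrees with the full product on a hyperplane. This is the singular value gap (Section~\ref{sec:proof}).

Several ingredients are borrowed. Our cones are polyhedral versions of the half-cones of \cite[\S5]{DFWZ}. The use of walls that cross few other walls comes from \cite[\S3]{DFWZ}, which builds on \cite{Hagen}. Tracking increments along a word is a form of the numbers game \cite[Ch.~4]{BB}. The rank-one subtraction is Doeblin's argument \cite{Doeblin}. Cones in which a norm is bounded by a multiple of a positive functional are standard for transfer operators \cite{Liverani}, and invariant cones are a standard route to singular value gaps \cite{BG,BPS}.

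\subsection{The case of equality}

It is asked in \cite[\S1.5]{DFWZ} whether nondegeneracy can be traded for an assumption that $\Gamma$ avoids certain unipotent subgroups. For simplicial representations, a small addition to our proof gives an exact answer.

\begin{thm}\label{thm:sharp}
Let $\Gamma$ be a hyperbolic quasiconvex subgroup of $C$, and let $\rho$ be any simplicial representation of $C$. Then $\rho|_\Gamma$ is $1$-Anosov if and only if $\Gamma$ contains no conjugate of an element $(st)^q$ with $q\ge1$, $s\ne t$ and $A_{st}A_{ts}=4$.
\end{thm}

This is proved in Appendix~\ref{sec:appendix}, on which nothing else depends.

\section{Reduced words in right-angled Coxeter groups}\label{sec:words}

Fix $\Gamma$ and $\rho$ as in Theorem~\ref{thm:main}. A \emph{constant} may depend on $C$, $\Gamma$ and $A$, but not on an element of $\Gamma$ or a word representing it.

\subsection{The partial order on letters}

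Let $\gamma=s_n\cdots s_1$ be a reduced word for an element of $\Gamma$. We number the letters from the right, in the order in which they act on vectors. The products $s_1\cdots s_j$ form a geodesic from $1$ to $\gamma^{-1}$. Since the word is reduced, between two occurrences of a generator there is always a letter that does not commute with it.

Let $\prec$ be the partial order on $\{1,\dots,n\}$ generated by
\[
i\prec j\quad\text{if } i<j \text{ and } A_{s_is_j}\ne0 .
\]
This is the heap of the word \cite{Viennot}, or equivalently the order on walls in \cite[\S2]{DFWZ}. Incomparable indices carry distinct commuting letters. A \emph{reordering} is a listing of the indices that is compatible with $\prec$. It can be reached by successive swaps of adjacent incomparable indices, so it gives another reduced word for $\gamma$, with the same partial order on its letters.

\subsection{Good indices}

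Hyperbolicity enters only through the next lemma.

\begin{lem}\label{lem:fellow}
There is an integer constant $D$ such that any two geodesics in $C$ from $1$ to the same element of $\Gamma$ are at distance at most $D$ at every time.
\end{lem}

\begin{proof}
The quasiconvex subgroup $\Gamma$ is finitely generated and quasi-isometrically embedded \cite[III.$\Gamma$.3.5]{BH}. Moving each vertex by at most $\kappa$ therefore turns the two geodesics into quasi-geodesics in $\Gamma$, with uniform constants and the same endpoints. As $\Gamma$ is hyperbolic, these are at uniformly bounded Hausdorff distance \cite[III.H.1.7]{BH}. So the original geodesics $p,p'$ are at Hausdorff distance at most an integer constant $h$. If $p(i)$ is within $h$ of $p'(j)$, then $|i-j|\le h$, so we may take $D=2h$.
\end{proof}

Put $W=d(2D+1)$ and $R=W+2D$. Call an index \emph{good} if it is incomparable with at most $R$ other indices.

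\begin{lem}\label{lem:good}
Every interval $J$ of $W$ consecutive indices contains a good index.
\end{lem}

\begin{proof}
Some generator occurs at least $2D+1$ times in $J$. Let $k\in J$ be an occurrence that has at least $D$ others in $J$ on each side. With $b=\max J$, divide the indices into
\begin{align*}
I&=\{j\le b: j\not\succeq k\}, & X&=\{j\le b: j\succeq k\},\\
Y&=\{j> b: j\not\succeq k\}, & Z&=\{j> b: j\succeq k\}.
\end{align*}
Then $|X|>D$, and no generator occurs in both $X$ and $Y$. If each set is listed in increasing order, both $I,X,Y,Z$ and $I,Y,X,Z$ are reorderings.

Suppose that $|Y|>D$. At time $|I|+D+1$, the two corresponding geodesics are at points $px$ and $py$, where $x,y$ are reduced words of length $D+1$ with no common letter. The endomorphism of $C$ that kills the letters of $x$ and fixes the other generators does not increase length, and it sends $x^{-1}y$ to $y$. Hence $x^{-1}y$ has length greater than $D$, contrary to Lemma~\ref{lem:fellow}.

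Thus at most $D$ indices after $J$ are incomparable with $k$. Reading the word backwards gives the same bound for the indices before $J$.
\end{proof}

\section{Cones and positivity}\label{sec:cones}

\subsection{Nested cones}

Let $\Delta=\{y\in V:\alpha_s(y)\le0\text{ for all }s\in S\}$. For a set $T\subset S$ of pairwise commuting generators, define the convex cones
\[
F_T=\{p\in\Delta:\alpha_s(p)=0\text{ for all }s\in T\},\qquad K_T=F_T+\sum_{s\in T}\R_{\ge0}\,v_s .
\]
If $y=p+\sum_{s\in T}c_sv_s$ is a point of $K_T$ written in this form, then $c_s=\frac12\alpha_s(y)$.

\begin{lem}\label{lem:cone}
Let $t\in S\setminus T$ and $T'=\{t\}\cup\{s\in T:st=ts\}$. Then $\rho(t)K_T\subset K_{T'}$.
\end{lem}

\begin{proof}
The vectors $v_s$ with $s\in T\cap T'$ are fixed by $\rho(t)$. It remains to treat a vector $y$ that either lies in $F_T$ or equals $v_s$ for some $s\in T\setminus T'$. In both cases $c=-\frac12\alpha_t(y)\ge0$, and
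\[
\rho(t)y=q+cv_t,\qquad\text{where } q=y+cv_t .
\]
We check that $q\in F_{T'}$. Clearly $\alpha_t(q)=0$. For $r\ne t$ we have $\alpha_r(q)=\alpha_r(y)+cA_{rt}$. Both terms vanish if $r\in T'$. Both terms are nonpositive in every other case, except when $y=v_s$ and $r=s$. In that case $\alpha_s(q)=2-\frac12A_{ts}A_{st}\le0$.
\end{proof}

Return to the reduced word $s_n\cdots s_1$. Put $g_0=\mathrm{id}$, $T_0=\emptyset$, and
\[
g_j=\rho(s_j\cdots s_1),\qquad T_j=\{s_j\}\cup\{s\in T_{j-1}:ss_j=s_js\}.
\]
Each element of $T_{j-1}$ occurs in $s_{j-1}\cdots s_1$ and commutes with all the letters to its left there. Since the word is reduced, $s_j\notin T_{j-1}$. Define
\[
\K_j=g_j^{-1}K_{T_j},\qquad \beta_j=g_j^{-1}v_{s_j}\in\K_j,\qquad \delta_j=\tfrac12\,\alpha_{s_j}\circ g_j=-\tfrac12\,\alpha_{s_j}\circ g_{j-1}.
\]
Lemma~\ref{lem:cone} says that
\begin{equation}\label{eq:nest}
\Delta=\K_0\subset\K_1\subset\dots\subset\K_n .
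\end{equation}
For $x\in\K_j$, the number $\delta_j(x)$ is the coefficient of $v_{s_j}$ in $g_jx\in K_{T_j}$. Hence
\begin{equation}\label{eq:subtract}
\delta_j(x)\ge0\quad\text{and}\quad x-\tau\beta_j\in\K_j\qquad\text{for all }x\in\K_j\text{ and }\tau\le\delta_j(x).
\end{equation}
The formula for $\rho(s_j)$ gives, for all $x,y\in V$,
\begin{equation}\label{eq:step}
g_jx=g_{j-1}x+2\delta_j(x)v_{s_j},\qquad g_j^{-1}y=g_{j-1}^{-1}y+\alpha_{s_j}(y)\beta_j .
\end{equation}
If $s\ne t$ commute, then $\rho(t)$ fixes $v_s$ and $\alpha_s$. So a reordering does not change the vector $\beta_j$ or the functional $\delta_j$ attached to a given letter of the word.

\subsection{A reverse triangle inequality}

For $i\le j$ let
\[
u(i,j)=\delta_j(\beta_i).
\]
Then $u(i,i)=1$, and $u(i,j)\ge0$ by \eqref{eq:nest} and \eqref{eq:subtract}. If $x\in\K_i$, then $x-\delta_i(x)\beta_i$ lies in $\K_i\subset\K_j$, where $\delta_j$ is nonnegative. Therefore
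\begin{equation}\label{eq:dom}
\delta_j(x)\ge u(i,j)\,\delta_i(x)\qquad(i\le j,\ x\in\K_i).
\end{equation}
Taking $x=\beta_h$ gives
\begin{equation}\label{eq:rti}
u(h,j)\ge u(h,i)\,u(i,j)\qquad(h\le i\le j).
\end{equation}
By \eqref{eq:step} we have $g_{j-1}\beta_i=v_{s_i}+2\sum_{i<k<j}u(i,k)v_{s_k}$ for $i<j$. Applying $-\frac12\alpha_{s_j}$ yields
\begin{equation}\label{eq:rec}
u(i,j)=-\tfrac12A_{s_js_i}-\sum_{i<k<j}A_{s_js_k}\,u(i,k)\qquad(i<j).
\end{equation}

\subsection{Geometric growth}

Fix $\lambda>1$ such that $A_{st}A_{ts}\ge4\lambda$ for all non-commuting $s,t$.

\begin{lem}\label{lem:growth}
If $i<j$, then $u(i,j)\ge\frac12|A_{s_js_i}|$. If moreover $s_i=s_j$, then $u(i,j)\ge\lambda$.
\end{lem}

\begin{proof}
We induct on $j-i$. If $s_i=s_j=s$, choose $k$ between $i$ and $j$ such that $t=s_k$ does not commute with $s$. Then
\[
u(i,j)\ge u(i,k)\,u(k,j)\ge\tfrac14A_{ts}A_{st}\ge\lambda\ge\tfrac12A_{ss}.
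\]
Now let $s_i\ne s_j$. If $s_k=s_j$ for some $i<k<j$, then $u(i,j)\ge u(i,k)u(k,j)\ge\frac12|A_{s_js_i}|$. If not, every term on the right of \eqref{eq:rec} is nonnegative, and the first is $\frac12|A_{s_js_i}|$.
\end{proof}

\begin{prop}\label{prop:sum}
We have $u(i,j)>0$ whenever $i\preceq j$. There is a constant $M$ such that, for every $k$,
\[
\sum_{i\preceq k}\frac1{u(i,k)}\le M\qquad\text{and}\qquad\sum_{j\succeq k}\frac1{u(k,j)}\le M .
\]
\end{prop}

\begin{proof}
Let $\eta\le1$ be the least nonzero value of $\frac12|A_{st}|$. Given $i\preceq j$, take a shortest chain $i=i_0<\dots<i_q=j$ in which consecutive letters are equal or do not commute. The letters at $i_0,\dots,i_{q-1}$ are distinct, since a repetition would give a shortcut. So $q\le d$, and $u(i,j)\ge\eta^d$ by \eqref{eq:rti} and Lemma~\ref{lem:growth}.

Now fix a generator $s$, and let $h_0>h_1>\cdots$ be the indices $h\preceq k$ with $s_h=s$. By \eqref{eq:rti} and Lemma~\ref{lem:growth}, $u(h_q,k)\ge\lambda^qu(h_0,k)\ge\lambda^q\eta^d$. Summing over $q$ and $s$ bounds the first sum by $M=d\eta^{-d}\lambda/(\lambda-1)$. The second sum is bounded in the same way.
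\end{proof}

\section{Norm estimates at good indices}\label{sec:norms}

Let $\|\cdot\|$ be the Euclidean norm on $V$, so that $|\alpha_s(y)|\le\|y\|$, and put $\|x\|_j=\|g_jx\|$. Let $\nu=\max_s\|v_s\|$, which is at least $2$.

\begin{prop}\label{prop:harnack}
There is a constant $H\ge\nu$ such that the following hold for every good index $k$.
\begin{enumerate}
\item[(a)] If $a<k$ and $x\in\K_a$, then $\|x\|_k\le H\big(\|x\|_a+\delta_k(x)\big)$.
\item[(b)] If $k\preceq\ell$ and $x\in V$, then $|\delta_\ell(x)|\le H\,u(k,\ell)\,\|x\|_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $k$ is comparable with every index in $(a,k]$ in case (a), and with every index in $[k,\ell]$ in case (b). In case (a), we use \eqref{eq:step}, \eqref{eq:dom} and Proposition~\ref{prop:sum}:
\[
\|x\|_k\le\|x\|_a+2\nu\sum_{a<i\le k}\delta_i(x)\le\|x\|_a+2\nu\sum_{a<i\le k}\frac{\delta_k(x)}{u(i,k)}\le\|x\|_a+2\nu M\delta_k(x).
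\]
In case (b), put $y=g_kx$. By \eqref{eq:step}, $x=g_\ell^{-1}y-\sum_{k<j\le\ell}\alpha_{s_j}(y)\beta_j$, and so
\[
\delta_\ell(x)=\tfrac12\alpha_{s_\ell}(y)-\sum_{k<j\le\ell}\alpha_{s_j}(y)\,u(j,\ell).
\]
Using $u(\ell,\ell)=1$, then \eqref{eq:rti} and Proposition~\ref{prop:sum}, we get
\[
|\delta_\ell(x)|\le2\|y\|\sum_{k\le j\le\ell}u(j,\ell)\le2\|y\|\sum_{k\le j\le\ell}\frac{u(k,\ell)}{u(k,j)}\le2M\,u(k,\ell)\,\|x\|_k .
\]

In general, at most $R$ indices in the relevant interval are incomparable with $k$. Keeping their relative order, move them to just after $k$ in case (a), and to just before $k$ in case (b). The result is a reordering that satisfies our assumption. It does not change $\K_a$, $\|\cdot\|_a$ or $\delta_k$ in case (a), nor $\delta_\ell$ or $u(k,\ell)$ in case (b). It multiplies $g_k$ on the left by at most $R$ of the involutions $\rho(s)$, so it changes $\|\cdot\|_k$ by a bounded factor.
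\end{proof}

\section{Proof of main theorem}\label{sec:proof}

\subsection{A chain of good indices}

Fix an integer $N\ge6HM^2$ and put $L=W+2R+N$. Only finitely many $\gamma\in\Gamma$ have length $n<2L$, so we may assume that $m=\lfloor n/L\rfloor-1$ is positive. By Lemma~\ref{lem:good}, we can choose good indices
\[
k_r\in(rL,\,rL+W]\qquad(0\le r\le m).
\]
At least $2R+N$ indices lie strictly between $k_{r-1}$ and $k_r$, so at least $N$ indices $j$ satisfy $k_{r-1}\prec j\prec k_r$. By Proposition~\ref{prop:sum}, all of them have $u(j,k_r)\ge1/M$, and one of them has $u(k_{r-1},j)\ge N/M$. Hence, by \eqref{eq:rti},
\begin{equation}\label{eq:chain}
k_{r-1}\prec k_r\qquad\text{and}\qquad u(k_{r-1},k_r)\ge6H .
\end{equation}

\subsection{Subtracting rank-one operators}

Put $\phi=\delta_{k_m}$ and $\eps=1/(4H^2)$. Note that $\phi(\beta_{k_r})=u(k_r,k_m)>0$. Define convex cones $\N_r$ and linear maps $E_r$ by
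\[
\N_r=\{x\in\K_{k_r}:\|x\|_{k_r}\le6H\,\delta_{k_r}(x)\},\qquad
E_rx=x-\eps\,\frac{\phi(x)}{\phi(\beta_{k_r})}\,\beta_{k_r}.
\]
Each $E_r$ is the identity on $\ker\phi$ and satisfies $\phi\circ E_r=(1-\eps)\phi$.

\begin{lem}\label{lem:doeblin}
For $1\le r\le m$ we have $E_r\N_{r-1}\subset\N_r$.
\end{lem}

\begin{proof}
Let $x\in\N_{r-1}$, and write $a=k_{r-1}$ and $k=k_r$. By \eqref{eq:chain} and \eqref{eq:dom}, $\|x\|_a\le6H\delta_a(x)\le\delta_k(x)$. Proposition~\ref{prop:harnack}(a) then gives
\[
\|x\|_k\le2H\delta_k(x).
\]
We have $E_rx=x-\tau\beta_k$ with $\tau=\eps\phi(x)/u(k,k_m)\ge0$. By Proposition~\ref{prop:harnack}(b),
\[
\tau\le\eps H\|x\|_k\le\tfrac12\delta_k(x).
\]
So $E_rx\in\K_k$ by \eqref{eq:subtract}, and $\delta_k(E_rx)\ge\frac12\delta_k(x)$. Since $\|\beta_k\|_k\le\nu\le H$, we conclude that
\[
\|E_rx\|_k\le\|x\|_k+H\tau\le3H\delta_k(x)\le6H\delta_k(E_rx).\qedhere
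\]
\end{proof}

\subsection{The singular value gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The convex cone $\K_{k_0}$ has nonempty interior, since it contains $\Delta$. It also contains $\beta_{k_0}$, at which the inequality defining $\N_0$ is strict. So $\N_0$ has nonempty interior. There are only finitely many possibilities for $\N_0$, since it depends only on the first $k_0\le W$ letters of the word. Hence there is a constant $B$ such that every unit vector $z\in V$ can be written as
\[
z=x-x',\qquad\text{with } x,x'\in\N_0\text{ and }\|x\|,\|x'\|\le B .
\]

Let $g=g_{k_m}$ and $E=E_m\cdots E_1$. Lemma~\ref{lem:doeblin} gives $Ex\in\N_m$. Since $\phi(x)\le\frac12\|gx\|$, it follows that
\[
\|gEx\|\le6H\phi(Ex)=6H(1-\eps)^m\phi(x)\le3HB(1-\eps)^m\sigma_1(g).
\]
The same bound holds for $x'$. If $z\in\ker\phi$, then $z=Ez=Ex-Ex'$, and so $\|gz\|\le6HB(1-\eps)^m\sigma_1(g)$. The norm of $g$ on any hyperplane is at least $\sigma_2(g)$. Therefore
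\[
\frac{\sigma_2(g)}{\sigma_1(g)}\le6HB(1-\eps)^m .
\]

Finally, $\rho(\gamma)$ is obtained by multiplying $g$ by $n-k_m<2L$ of the reflections $\rho(s)$, which changes each singular value by a bounded factor. We have $m>n/L-2$, and $n$ is comparable to the word length of $\gamma$ in $\Gamma$ because $\Gamma$ is quasi-isometrically embedded. Thus $\rho|_\Gamma$ is $1$-Anosov.
\end{proof}

For completeness, we recall how \cite{DFWZ} passes from here to cubulated groups.

\begin{proof}[Proof of Theorem~\ref{thm:cubulated}]
By Agol \cite{Agol} and Haglund--Wise \cite{HW}, a cubulated hyperbolic group $G$ has a finite-index subgroup $\Gamma$ isomorphic to a quasiconvex subgroup of a right-angled Coxeter group. Apply Theorem~\ref{thm:main} with $A_{st}=-3$ for all non-commuting $s,t$. The representation $\rho$ is faithful \cite{Vinberg}. After passing to a further finite-index subgroup, $\Gamma$ is normal in $G$ and embeds as a $1$-Anosov subgroup of $\SL(d,\R)$. By a lemma of Douba--Tsouvalas \cite[\S2]{DT}, any group with such a finite-index normal subgroup itself embeds as a $1$-Anosov subgroup of some $\SL(d',\R)$.
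\end{proof}

\appendix

\section{Arbitrary simplicial representations}\label{sec:appendix}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $s\ne t$ and $A_{st}A_{ts}=4$. Then $\rho(st)$ acts trivially modulo the span of $v_s$ and $v_t$. On this span it acts trivially if the span is a line, and with determinant $1$ and trace $A_{st}A_{ts}-2=2$ otherwise. So $\rho(st)$ is unipotent. Along the powers of any conjugate of $(st)^q$, the quantity $\log(\sigma_1/\sigma_2)$ thus grows at most logarithmically, while word length grows linearly. This proves that the condition is necessary.

Conversely, assume the condition. Lemma~\ref{lem:growth} remains true with $\lambda=1$, and $\lambda>1$ was used only to sum the series in Proposition~\ref{prop:sum}. So it suffices to find constants $P$ and $\mu>1$ such that $u(i,j)\ge\mu$ whenever $s_i=s_j=s$ and $s$ occurs at least $P$ times between $i$ and $j$. Let $P$ be the cardinality of a ball of radius $\kappa$ in $C$. Choose $\mu\in(1,3]$ such that every product $A_{st}A_{ts}$ exceeding $4$ is at least $4\mu$.

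Suppose that $u(i,j)<\mu$ for such a pair $i<j$. Let $r$ be either $s$ or a generator not commuting with $s$, and let $i'<j'$ be occurrences of $r$ in $[i,j]$. Lemma~\ref{lem:growth} gives $u(i,i')u(j',j)\ge1$, so \eqref{eq:rti} gives
\begin{equation}\label{eq:small}
u(i',j')\le u(i,j)<3 .
\end{equation}
If these occurrences are consecutive, and $e\ge1$ of the letters between them fail to commute with $r$, then $u(i',j')\ge2e-1$ by \eqref{eq:rec} and Lemma~\ref{lem:growth}. Hence $e=1$.

In particular, each gap between consecutive occurrences of $s$ in $[i,j]$ contains exactly one letter not commuting with $s$. We claim that this letter is the same in all gaps. Otherwise there are consecutive occurrences $i_1<i_2<i_3$ of $s$ and an index $k\in(i_2,i_3)$ such that $t=s_k$ does not commute with $s$ and does not occur in $[i_1,k)$. Then \eqref{eq:rec} gives
\[
u(i_1,k)\ge\tfrac12|A_{ts}|+|A_{ts}|\,u(i_1,i_2)\ge\tfrac32|A_{ts}|.
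\]
So $u(i_1,i_3)\ge\frac34A_{ts}A_{st}\ge3$, contrary to \eqref{eq:small}.

Call the common letter $t$. Since $\frac14A_{st}A_{ts}\le u(i,j)<\mu$, we have $A_{st}A_{ts}=4$. Taking $r=t$ above, we see that between the first and last $t$ in $[i,j]$, the letters $s$ and $t$ alternate and all other letters commute with both. After a reordering, the geodesic from $1$ to $\gamma^{-1}$ therefore passes through points $p(ts)^q$ for $0\le q\le P$ and some $p\in C$. Write $p(ts)^q=\gamma_qb_q$ with $\gamma_q\in\Gamma$ and $b_q$ of length at most $\kappa$. Then $b_q=b_{q'}$ for some $q<q'$, and $\gamma_q\gamma_{q'}^{-1}=p(st)^{q'-q}p^{-1}$ lies in $\Gamma$. This contradicts our assumption.
\end{proof}

\end{document}
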